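\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{prob}[teo]{Problem}
\newenvironment{dem}{\noindent{\em Proof.} }{\hfill$\square$\bigskip}
\newenvironment{prueba}[1]{\noindent{\bf Proof of #1.} }{\hfill$\square$\bigskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title{Dimension-free weighted mixed weak-type inequalities for the Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the mixed weak type inequality conjectured by Sawyer holds for the vector of
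Riesz transforms, and for the Poisson maximal function, with a constant that does not depend on
the dimension. In particular, the weak type $(1,1)$ norm of the Riesz transforms on $L^1(u)$ is
controlled by the $A_1$ constant of $u$ alone, computed on Euclidean balls. This is the weighted
form of a problem of Stein. We also show that the statement is false for the Poisson $A_1$ constant.
\end{abstract}

\section{Introduction and statements of the main results}

Let $R=(R_1,\dots,R_n)=-\nabla(-\Delta)^{-1/2}$ be the vector of Riesz transforms in $\R^n$.
By the theorem of Coifman and Fefferman \cite{CF}, $R$ is bounded on $L^p(w)$ when $w$ is an
$A_p$ weight, $1<p<\infty$. It maps $L^1(w)$ into $L^{1,\infty}(w)$ when
$$
[w]_{A_1}:=\sup_B\Big(\frac1{|B|}\int_B w\Big)\big(\essinf_B w\big)^{-1}<\infty .
$$
In this paper the supremum always runs over all Euclidean balls.

P. Jones \cite{Jo} showed that the $A_p$ weights are exactly the products $uv^{1-p}$ with
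$u,v\in A_1$. Starting from this fact, E. Sawyer \cite{Sa} proposed to obtain the $L^p$ theory by
interpolation from an endpoint estimate involving both factors. He proved that estimate for the
Hardy--Littlewood maximal operator $M$ on the line and conjectured it for the Hilbert transform.
The case $uv=1$ had been studied by Muckenhoupt and Wheeden \cite{MW}. Cruz-Uribe, Martell
and P\'erez \cite{CMP} proved the conjecture in every dimension and asked whether $v\in A_\infty$
is enough. This stronger form was established by Li, Ombrosi and P\'erez \cite{LiOP}.

\begin{teo}[\cite{CMP,LiOP}]\label{known}
Let $u\in A_1$ and $v\in A_\infty$, and let $T$ be $M$ or a Calder\'on--Zygmund operator. Then
\begin{equation}\label{sawyer}
\Big\|\frac{Tf}{v}\Big\|_{L^{1,\infty}(uv)}\le c\,\|f\|_{L^1(u)},
\end{equation}
where $c$ depends only on $n$, $T$, the $A_1$ constant of $u$ and the $A_\infty$ constant of $v$.
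\end{teo}

The size of $c$ is the subject of the paper of Ombrosi, P\'erez and Recchi \cite{OPR}; see also
\cite{LOP,HP,LiOP}. In all these works the bound carries a dimensional factor, which comes from
covering arguments and dyadic decompositions.

Without weights much more is known. E. M. Stein \cite{St1} proved that the $L^p$ norm of $R$,
$1<p<\infty$, is bounded independently of $n$, and he asked in \cite{St2} whether the same holds
for the weak type $(1,1)$ norm. Janakiraman \cite{Ja} obtained $O(\log n)$ for each $R_j$. The
problem was recently solved by Ouyang, Spector and Stockdale.

\begin{teo}[\cite{OSS}]\label{oss}
For real $f$ and every $n$, $\|Rf\|_{L^{1,\infty}(\R^n)}\le 2\|f\|_{L^1(\R^n)}$.
\end{teo}

On the weighted side, Domelevo, Petermichl and Wittwer \cite{DPW} proved a dimension-free
$L^2(w)$ bound that is linear in $\sup P_tw\,P_t(w^{-1})$, where $P_t$ is the Poisson semigroup.
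This quantity is infinite for many $A_1$ weights, for instance for $|x|^{-a}$ with $1\le a<n$. As far
as we know, no dimension-free weighted bound was available at $p=1$. We address the following
question:
\begin{quote}
Is the constant in \eqref{sawyer} for the Riesz transforms determined by the weights alone?
\end{quote}
The answer is yes. Let $P^*f=\sup_{t>0}|P_tf|$. For $f\ge0$ and fixed $n$, it is comparable to $Mf$.

\begin{teo}\label{main}
Let $1\le p<\infty$, let $u,v_1,v_2\in A_1$ and put $v=v_1v_2^{1-p}$. There is a constant $C$,
depending only on $p$, $[u]_{A_1}$, $[v_1]_{A_1}$, $[v_2]_{A_1}$ and not on $n$, such that
$$
\Big\|\frac{Rf}{v}\Big\|_{L^{1,\infty}(uv)}+\Big\|\frac{P^*f}{v}\Big\|_{L^{1,\infty}(uv)}
\le C\,\|f\|_{L^1(u)}
$$
for every bounded $f$ with compact support.
\end{teo}

By the factorization theorem, every $A_\infty$ weight $v$ has this form, so all the pairs of
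Theorem \ref{known} are covered. The case $p=1$ is Sawyer's original conjecture, and $v=1/u$ is
the inequality of Muckenhoupt and Wheeden. The case $v=1$ is the weighted form of Stein's problem:
$$
u(\{|Rf|>t\})\le \frac{C([u]_{A_1})}{t}\int_{\R^n}|f|\,u\,dx .
$$
To give examples, $[\,|x|^{-a}]_{A_1}\le 3^an/(n-a)$ for $0\le a<n$. The same bound holds for
$\int|x-y|^{-a}d\nu(y)$, for any positive measure $\nu$ for which this function is locally integrable.

Sawyer's interpolation argument now gives dimension-free $L^q$ bounds.

\begin{coro}\label{strong}
Let $u,v\in A_1$ and $1<q\le2$. The norms of $R$ and $P^*$ on $L^q(uv^{1-q})$ are bounded by a
constant depending only on $q$, $[u]_{A_1}$ and $[v]_{A_1}$.
\end{coro}

By duality the same is true of each $R_j$ for all $1<q<\infty$. For $u=1$, the case to which most of
\cite{OPR} is devoted, we have a more precise result that needs no hypothesis on the weight.

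\begin{teo}\label{transfer}
Let $v$ be any weight and $1<q\le\infty$. Suppose that
$\|Rh/v\|_{L^q(v)}\le N\|h/v\|_{L^q(v)}$ for all $h\in L^1\cap L^\infty$. Then
$$
\Big\|\frac{Rf}{v}\Big\|_{L^{1,\infty}(v)}\le 2N\,\|f\|_{L^1(\R^n)}
$$
for all real $f\in L^1\cap L^2$. The same holds for $P^*$, with $4N$ in place of $2N$.
\end{teo}

For $v=1$ and $q=2$ this is Theorem \ref{oss}. Together with the linear $A_2$ bound of \cite{Pe},
it gives the constant $c_n[v]_{A_2}\le c_n[v]_{A_1}$. For the Riesz transforms, this removes the
logarithm from the $A_1$ and $A_2$ estimates in \cite{LOP,HP,OPR}.

In view of \cite{DPW}, one might expect Theorem \ref{main} to hold under the Poisson version of the
$A_1$ condition. It does not, even when $v=1$.

\begin{teo}\label{counter}
There are absolute constants $C,c>0$ and weights $u_n$ on $\R^n$, $n\ge3$, such that
$P^*u_n\le Cu_n$ and $\|R\|_{L^1(u_n)\to L^{1,\infty}(u_n)}\ge c\,n^{1/4}$.
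\end{teo}

Theorem \ref{transfer} is proved with the obstacle problem for $(-\Delta)^{1/2}$ introduced in
\cite{OSS}, taking $v$ as the obstacle. That method moves mass with no regard to $u$, so a general
$u$ needs a different idea. We use the concentration of measure to show that, in high dimension, the
local infimum of an $A_1$ weight barely changes between the scales $\rho$ and $\rho/n^3$, outside a
set of density about $e^{-\sqrt n/2}$. If $x$ is at distance $d$ from the support of $f$, then $Rf$ is
essentially constant at scale $d/n^2$ around $x$. We can therefore freeze the weights at that scale and
apply Theorem \ref{transfer}. On the exceptional set we use a Calder\'on--Zygmund decomposition that
loses only powers of $n$.

We have not tried to optimize the dependence on the weights in Theorem \ref{main}. The following
question is left open.

\begin{prob}
Can $[u]_{A_1}$ be replaced in Theorem \ref{main} by the $A_1$ constant defined with centered balls,
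or with cubes? Can the constants of $v_1$ and $v_2$ be replaced by $[v]_{A_p}$?
\end{prob}

\section{Preliminaries}

We write $\av{h}_B$ for the average of $h$ on $B$, and
$$
m_w(x,r)=\essinf_{B(x,r)}w,\qquad Tf=|Rf|+P^*f .
$$
With $c_n=\Gamma(\frac{n+1}2)\pi^{-\frac{n+1}2}$, the kernels of $R$, $P_t$ and $RP_t$ are
$$
K(x)=\frac{c_nx}{|x|^{n+1}},\qquad P_t(x)=\frac{c_nt}{(t^2+|x|^2)^{\frac{n+1}2}},\qquad
\frac{c_nx}{(t^2+|x|^2)^{\frac{n+1}2}},
$$
and $c_n|S^{n-1}|\approx\sqrt n$. The kernel $P_t$ is an average of normalized indicators of balls
centered at the origin. Hence $P^*w\le[w]_{A_1}w$ a.e.

The following conventions are in force except in Sections \ref{sec:u1} and \ref{sec:counter}.
\begin{itemize}
\item The constants $C,c,\gamma,\epsilon$ depend only on the exponents and on upper bounds for the
$A_1$ constants involved.
\item The dimension $n$ is larger than such a constant. The remaining dimensions are covered by
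Theorem \ref{known} and the classical $A_q$ theory, since $P^*f\le Mf$ and
$[v_1v_2^{1-p}]_{A_p}\le[v_1]_{A_1}[v_2]_{A_1}^{p-1}$. In particular $Cn^C$ may be written as $n^C$.
\item All weights are bounded above and below. Indeed, $\min(\max(w,1/k),k)$ has $A_1$ constant at
most $2[w]_{A_1}$, and the general case follows from Fatou's lemma.
\end{itemize}

An $A_1$ weight has a doubling constant of order $2^n$ as a measure, but its infimum behaves much
better.

\begin{lema}\label{doubling}
Let $w\in A_1$. For all $x,y\in\R^n$ and $r,\rho>0$,
$$
m_w(x,r)\le C\Big(1+\frac{\rho+|x-y|}{r}\Big)^{\gamma}m_w(y,\rho).
$$
In particular $m_w(x,r)\le C(1+|x-y|/r)^\gamma w(y)$ at every Lebesgue point $y$.
\end{lema}

\begin{dem}
Let $0<|y-x|<\sqrt2\,r$. Let $B$ be a ball centered at $(x+y)/2$ with radius slightly larger than
$|x-y|/2$. By Pythagoras, the half of $B$ facing $x$ lies in $B(x,r)$. Hence
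$\av w_B\ge m_w(x,r)/2$, and so $w\ge m_w(x,r)/(2[w]_{A_1})$ a.e.\ in a neighborhood of $y$.
This proves that
$$
m_w(x,r)\le 2[w]_{A_1}\,m_w(x,\sqrt2\,r).
$$
Now iterate, and use that $B(y,\rho)\subset B(x,r+\rho+|x-y|)$.
\end{dem}

From now on $z$ is a centered Gaussian vector with covariance $I/n$, and
$G_rh(x)=\E\,h(x+rz)$. Each moment of $|z|$ is bounded independently of $n$.

\begin{lema}\label{gauss}
Let $w_1,w_2\in A_1$. There is $\epsilon>0$ such that, for $0\le a\le1+\epsilon$ and $b\ge0$,
$$
G_r(w_1^aw_2^{-b})(x)\le C_b\,m_{w_1}(x,r)^a\,m_{w_2}(x,r)^{-b}.
$$
\end{lema}

\begin{dem}
Let $w\in A_1$ and $m=m_w(x,r)$. By Lemma \ref{doubling}, $G_r(w^{-b})(x)\le C_bm^{-b}$ for all
$b\ge0$. By H\"older's inequality, it is therefore enough to show that
$G_r(w^{1+2\epsilon})(x)\le Cm^{1+2\epsilon}$.

The vector $z$ has the law of $\chi\xi/\sqrt n$, where $\xi$ is uniform in the unit ball and $\chi^2$ is
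an independent chi-square variable with $n+2$ degrees of freedom. Also
$\E\chi^{-2k}\le(2/n)^k$ if $n\ge4k$. Hence
$$
G_rw(x)\le[w]_{A_1}\E\,m_w(x,r\chi/\sqrt n)\le Cm\,\E(1+\sqrt n/\chi)^\gamma\le Cm .
$$
It follows that $D=\sup_{x,r}G_rw\,G_r(w^{-1})\le C$.

We finish with the usual proof of the reverse H\"older inequality for continuous martingales
(see \cite{DM}). Let $(b_t)_{0\le t\le1}$ be a Brownian motion with $b_0=x$ and $b_1=x+rz$.
Put $W_t=\E[w(b_1)|\mathcal F_t]$, and let $\tau_k$ be the first time at which $W_t=2^kW_0$.
On $\{\tau_k<\infty\}$, the event $A=\{\tau_{k+1}=\infty\}$ has conditional probability at least
$1/2$, by Doob's inequality. By Cauchy--Schwarz and the Markov property,
$$
\tfrac14\le\E[W_1\chi_A|\mathcal F_{\tau_k}]\;\E[W_1^{-1}|\mathcal F_{\tau_k}]
\le D\,\E[W_1\chi_A|\mathcal F_{\tau_k}]/W_{\tau_k}.
$$
By induction, $\E[W_1;\tau_k<\infty]\le(1-\frac1{4D})^kW_0$. Since $W_1\le2^{k+1}W_0$ on $A$,
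$$
\E\,W_1^{1+2\epsilon}\le W_0^{1+2\epsilon}\sum_{k\ge0}2^{2\epsilon(k+1)}\Big(1-\frac1{4D}\Big)^k
\le Cm^{1+2\epsilon}
$$
for small $\epsilon$.
\end{dem}

The next lemma is where high dimension helps. We use Gaussian concentration
\cite{Le}: if $\Prob(z\in A)\ge1/2$, then $\Prob(\dist(z,A)\ge\theta)\le e^{-n\theta^2/2}$.

\begin{lema}\label{concentration}
Let $w\in A_1$. There is a constant $C_1$ such that, for every ball $B=B(x_0,\rho)$,
$$
\big|\{x\in B:\ m_w(x,\rho/n^3)>C_1m_w(x_0,\rho)\}\big|\le C\sqrt n\,e^{-\sqrt n/2}\,|B| .
$$
\end{lema}

\begin{dem}
Put $\theta=n^{-1/4}$, and fix $x$ and $r$. By Lemma \ref{gauss}, with probability at least $1/2$ the
point $x+rz$ is a Lebesgue point at which $w\le Cm_w(x,r)$. By concentration, the ball
$B(x+rz,\theta r)$ contains such a point outside an event of probability $e^{-\sqrt n/2}$. Outside that
event,
\begin{equation}\label{step}
m_w(x+rz,\theta r)\le C\,m_w(x,r).
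\end{equation}

Let $r_k=\theta^kr_0$, with $r_0\in[\rho/2,\rho]$ chosen so that $r_0^2+\dots+r_{11}^2=\rho^2$. Let
$x_{k+1}=x_k+r_kz_k$, where the $z_k$ are independent copies of $z$. Apply \eqref{step} twelve
times. Outside an event of probability $12e^{-\sqrt n/2}$ we get
$$
m_w(x_{12},\rho/n^3)\le m_w(x_{12},r_{12})\le C^{12}m_w(x_0,r_0)\le C_1m_w(x_0,\rho).
$$
The point $x_{12}$ has the law of $x_0+\rho z$. By Stirling's formula, its density is at least
$c/(\sqrt n\,|B|)$ on $B$.
\end{dem}

Finally we need to average with a variable radius. Let $\varrho\ge0$ be Lipschitz with constant $1/4$,
and let $|\xi|\le2$. The map $x\mapsto x+\varrho(x)\xi$ is a bi-Lipschitz bijection of $\R^n$ with
Jacobian $1+\nabla\varrho\cdot\xi\le3/2$. Therefore
\begin{equation}\label{jac}
\int h\,dx\le\frac32\int h(x+\varrho(x)\xi)\,dx,\qquad h\ge0 .
\end{equation}
Let $F\neq\emptyset$ be closed and $d=\dist(\cdot,F)$. Take $\varrho=d/10$ and average over $\xi$ in the
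unit ball. For $h\ge0$ vanishing on $F$, this gives
\begin{equation}\label{whitney}
\int h\,dx\le\frac32\int_{F^c}\av h_{B(x,d(x)/10)}\,dx .
\end{equation}

\section{The $L^2$ estimate}

We use heat extensions, as in \cite{PV}.

\begin{prop}\label{L2}
If $w_1,w_2\in A_1$ and $w=w_1/w_2$, then $\|R\|_{L^2(w)}\le C$.
\end{prop}

\begin{dem}
Let $H_s=e^{s\Delta}=G_{\sqrt{2ns}}$ and
$\omega(x,s)=m_{w_1}(x,\sqrt{2ns})/m_{w_2}(x,\sqrt{2ns})$. We first show that, for a scalar or vector
valued Schwartz function $f$,
\begin{equation}\label{square}
\int_0^\infty\!\!\int|\nabla H_sf|^2\,\omega\,dx\,ds\le C\int|f|^2w\,dx .
\end{equation}
All norms of derivatives are Hilbert--Schmidt norms. Put $\Phi=H_sf$, $\Psi=H_s(w^{-1-\epsilon})$ and
$\alpha=1/(1+\epsilon)$. By Lemma \ref{gauss}, $\Psi^{-\alpha}\ge c\,\omega$. Since $\Phi$ and $\Psi$ solve
the heat equation,
\begin{align*}
(\Delta-\partial_s)\big(|\Phi|^2\Psi^{-\alpha}\big)
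&\ge\Psi^{-\alpha}\Big(2|\nabla\Phi|^2-4\alpha|\nabla\Phi|\frac{|\Phi||\nabla\Psi|}{\Psi}
+\alpha(\alpha+1)\frac{|\Phi|^2|\nabla\Psi|^2}{\Psi^2}\Big)\\
&\ge\frac{2(1-\alpha)}{1+\alpha}\,\Psi^{-\alpha}|\nabla\Phi|^2 .
\end{align*}
Integrating in $x$ and $s$ gives \eqref{square}.

Next, $\partial_jH_th(x)=(2t)^{-1/2}\E[Z_j\,h(x+\sqrt{2t}\,Z)]$ for a standard Gaussian vector $Z$.
Bessel's inequality gives $|\nabla H_th|^2\le(2t)^{-1}H_t(|h|^2)$, and therefore
$$
s|\nabla^2H_sf|^2\le H_{s/2}\big(|\nabla H_{s/2}f|^2\big).
$$
By Lemma \ref{doubling}, $H_{s/2}(\omega(\cdot,s))\le C\omega(\cdot,s/2)$. With \eqref{square}, we obtain
\begin{equation}\label{square2}
\int_0^\infty\!\!\int s|\nabla^2H_sf|^2\,\omega\,dx\,ds\le C\int|f|^2w\,dx .
\end{equation}
By Plancherel's theorem there is an absolute constant $c_0$ such that, for $g=(g_1,\dots,g_n)$,
$$
\int Rf\cdot g\,dx=c_0\int_0^\infty\!\!\int\sqrt s\,\sum_{i,j}\partial_i\partial_jH_sf\;\partial_jH_sg_i\,dx\,ds .
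$$
We apply Cauchy--Schwarz, then \eqref{square2} to $f$, and \eqref{square} to $g$ with the weights
$w^{-1}$ and $\omega^{-1}$.
\end{dem}

\section{The case $u=1$}\label{sec:u1}

The following decomposition is that of \cite{OSS} when $v$ is constant. We give a complete proof.

\begin{lema}\label{sweep}
Let $v\ge0$ be bounded, let $f\in L^1\cap L^2$ be real, and let $\eta>0$. There are functions $\mu$,
$\zeta$ and a set $\Omega$ with
$$
|\mu|\le v,\qquad\|\mu\|_1\le\|f\|_1,\qquad\|\zeta\|_2\le\eta,\qquad v(\Omega)\le\|f\|_1,
$$
such that $Rf=R(\mu+\zeta)$ a.e.\ outside $\Omega$. If $f\ge0$, then also
$P^*f\le2P^*(\mu+\zeta)$ a.e.\ outside $\Omega$.
\end{lema}

\begin{dem}
Let $L=(-\Delta)^{1/2}$. For $a>0$, the operator $(L+a)^{-1}=\int_0^\infty e^{-at}P_t\,dt$ is positive
and has norm at most $1/a$ on $L^1$ and on $L^2$. Fix $a,\delta>0$ and put
$$
\beta(x,s)=v(x)\max(-1,\min(1,s/\delta)),\qquad\Lambda=\|v\|_\infty/\delta .
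$$
The function $s\mapsto\Lambda s-\beta(x,s)$ is odd, nondecreasing and $\Lambda$-Lipschitz. Hence
$$
\phi\mapsto(L+a+\Lambda)^{-1}\big(f+\Lambda\phi-\beta(\cdot,\phi)\big)
$$
is a contraction of $L^1\cap L^2$. Its fixed point $\phi_\delta$ lies in the Sobolev space $H^1$, and is
nonnegative if $f$ is. With $\mu_\delta=\beta(\cdot,\phi_\delta)$ we have
$(L+a)\phi_\delta+\mu_\delta=f$ and
$$
(a+\Lambda)\|\phi_\delta\|_1\le\|f\|_1+\|\Lambda\phi_\delta-\mu_\delta\|_1
=\|f\|_1+\Lambda\|\phi_\delta\|_1-\|\mu_\delta\|_1 .
$$
Thus $v(\{|\phi_\delta|\ge\delta\})\le\|\mu_\delta\|_1\le\|f\|_1$.

It follows that $\mu_\delta$ is bounded in $L^2$ and that $\phi_\delta$ is bounded in $H^1$. Along a
sequence $\delta\to0$, we have $\mu_\delta\to\mu$ weakly in $L^2$, and $\phi_\delta\to\phi$ weakly in
$H^1$ and a.e. The function $\mu$ has the stated properties. By Fatou's lemma, the set
$\Omega=\{\phi\ne0\}$ satisfies $v(\Omega)\le\|f\|_1$. Moreover
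$$
f=\mu+\zeta+L\phi,\qquad\zeta=a\phi=a(L+a)^{-1}(f-\mu).
$$
The Fourier transform of $f-\mu$ is bounded in $L^2\cap L^\infty$ uniformly in $a$. So
$\|\zeta\|_2\le\eta$ when $a$ is small.

Now $RL\phi=-\nabla\phi$, which vanishes a.e.\ on $\{\phi=0\}$. If $f\ge0$, then
$\int_0^tP_sL\phi\,ds=\phi-P_t\phi\le0$ on this set. Since $P_s(x)\ge(s/t)P_t(x)$ for $s\le t$, we get
there
$$
P_tf\le\frac2t\int_0^tP_sf\,ds\le2P^*(\mu+\zeta).
$$
\end{dem}

\begin{prueba}{Theorem \ref{transfer}}
By homogeneity it is enough to estimate $v(\{|Rf|>v\})$. Let $v_k=v\chi_{\{1/k\le v\le k\}}$, and fix
$\tau>0$ and $0<\theta<1$. Apply Lemma \ref{sweep} with $\tau v_k$ in place of $v$. Then
$$
v_k(\{|Rf|>v\})\le\frac{\|f\|_1}{\tau}+v(\{|R\mu|>(1-\theta)v\})+\frac k{\theta^2}\|R\zeta\|_2^2 .
$$
If $q<\infty$, the middle term is at most
$$
(1-\theta)^{-q}N^q\int|\mu|^qv^{1-q}\le(1-\theta)^{-q}N^q\tau^{q-1}\|f\|_1,
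$$
and we take $\tau=1/N$. If $q=\infty$, it vanishes for $\tau=(1-\theta)/N$. Now let $\eta\to0$,
$\theta\to0$ and $k\to\infty$, in this order. For $P^*$ we may assume $f\ge0$, and the same argument
applies with $2N$ in place of $N$.
\end{prueba}

\section{A Calder\'on--Zygmund decomposition with polynomial constants}

In this section and the next,
$$
v=v_1v_2^{1-p},\qquad q=1+\frac1p,\qquad\mm(x,r)=m_{v_1}(x,r)\,m_{v_2}(x,r)^{1-p}.
$$
By the $A_1$ condition for $v_1$, we have $\av v_{B(x,r)}\le C\mm(x,r)$.

We smooth the bad pieces with a semigroup, as in \cite{DMc}. We also use radii in a geometric
progression of ratio $n$, a device that goes back to \cite{SS}.

\begin{lema}\label{CZ}
Suppose that $\|T\|_{L^q(v^{1-q})}\le C$. Let $F\ne\emptyset$ be closed, $d=\dist(\cdot,F)$,
$X\subset F^c$ and $0<\delta<1$. Assume that
\begin{itemize}
\item[(a)] $|X\cap B(x,r)|\le\delta|B(x,r)|$ whenever $d(x)\le10r$;
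\item[(b)] $v(y)\le n^Cv(x)$ whenever $|y-x|<d(x)/10$.
\end{itemize}
Then, for every bounded $f\ge0$ with compact support in $F$,
$$
\Big\|\chi_X\frac{Tf}{v}\Big\|_{L^{1,\infty}(v)}\le n^C\delta^{\frac1{2p}}\|f\|_1 .
$$
\end{lema}

\begin{dem}
It is enough to estimate $v(X\cap\{Tf>v\})$.

\medskip
\noindent{\bf Step 1: the decomposition.}
We refine the dyadic cubes by bisecting one coordinate at a time. This produces nested partitions of
$\R^n$ into boxes. A box $Q$ has sides $\ell$ or $2\ell$, where $\ell$ is its shortest side, and its
parent $\widetilde Q$ has twice its volume. Let $Q^+$ be the open $\ell/n$-neighborhood of $Q$. We
claim that
\begin{equation}\label{boxes}
v(Q^+)+v(\widetilde Q)\le n^Cv(Q).
\end{equation}

Let $x_Q$ be the center of $Q$ and let $w\in A_1$. By Lemma \ref{doubling},
$w\ge n^{-C}m_w(x_Q,\ell)$ a.e.\ on $Q^+$. The $2\ell/n$-neighborhood $Q^{++}$ of $Q$ has measure at
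most $e^4|Q|$, so the same lemma gives
$$
w(Q^+)\le\int_{Q^{++}}\av w_{B(x,\ell/n)}\,dx\le n^Cm_w(x_Q,\ell)|Q| .
$$
Apply these two bounds to $v_1$ and $v_2$, and use Jensen's inequality for $v_2^{1-p}$. We find that
$v(Q)$ and $v(Q^+)$ both lie within a factor $n^C$ of $\mm(x_Q,\ell)|Q|$. The same holds for
$v(\widetilde Q)$, and \eqref{boxes} follows.

Put $\eta=\delta^{1/2}$. Let $Q_j$ be the maximal boxes with $\int_{Q_j}f>\eta\,v(Q_j)$, and let
$\ell_j$ be the shortest side of $Q_j$. Write $f_j=f\chi_{Q_j}$ and $f_0=f-\sum_{j\ge1}f_j$, so that
$f_0\le\eta v$ a.e. By \eqref{boxes}, the set $\Omega=\bigcup_jQ_j^+$ satisfies
$v(\Omega)\le n^C\eta^{-1}\|f\|_1$.

Let $t_j$ be the integer power of $n$ in $[n^2\ell_j,n^3\ell_j)$. We write $f=g+b$, where
$$
g=f_0+\sum_{j\ge1}P_{t_j}f_j,\qquad b=\sum_{j\ge1}(f_j-P_{t_j}f_j).
$$
With $D=\{x\notin F:B(x,d(x))\subset\Omega\}$, we have
$$
v(X\cap\{Tf>v\})\le v(X\cap D)+v(\{Tg>v/2\})+2\int_{X\setminus D}Tb\,dx=I_1+I_2+I_3 .
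$$

\medskip
\noindent{\bf Step 2: estimate of $I_1$.}
If $B(x,d(x)/10)$ contains a point $x'\in D$, then $|x-x'|<d(x')/9$, and so $x\in\Omega$. By
\eqref{whitney}, (a) and (b),
$$
I_1\le\frac32\int_{\Omega\setminus F}\av{v\chi_X}_{B(x,d(x)/10)}\,dx\le n^C\delta\,v(\Omega)
\le n^C\delta^{1/2}\|f\|_1 .
$$

\medskip
\noindent{\bf Step 3: estimate of $I_2$.}
Let $\bar f_j=v(Q_j)^{-1}\|f_j\|_1\,v\chi_{Q_j}$. By maximality and \eqref{boxes}, we have
$\sum_j\bar f_j\le\Lambda v$ with $\Lambda=n^C\eta$. Since $|\nabla\log P_t|\le(n+1)/(2t)$ and
$Q_j$ has diameter at most $2\sqrt n\,\ell_j$, we also have $P_{t_j}f_j\le eP_{t_j}\bar f_j$.

For $i\in\mathbb Z$, let $h_i$ be the sum of those $\bar f_j$ with $t_j=n^i$. Fix $\rho>0$ and put
$$
g_i(x)=\av{h_i}_{B(x,\rho n^i)},\qquad S_i=\sum_{k\le i}g_k .
$$
Let $B=B(y,r)$ with $r=\rho n^i$. On $B$ we have $g_i\le C\Lambda\mm(y,r)$, by Lemma
\ref{doubling}. The radii with $k<i$ are at most $r/n$, so
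$$
\sum_{k<i}\int_Bg_k\le\Lambda\,v\big(B(y,(1+1/n)r)\big)\le C\Lambda\,\mm(y,r)|B| .
$$
Thus $\av{S_i}_B\le C\Lambda\mm(y,r)$. By H\"older's inequality,
$$
\av{(S_i/v)^{1/p}}_B\le m_{v_1}(y,r)^{-1/p}\av{S_i}_B^{1/p}\av{v_2}_B^{1-1/p}\le C\Lambda^{1/p}.
$$
Since $(\sum_ig_i)^q\le q\sum_ig_iS_i^{1/p}$, it follows that
$$
\int\Big(\sum_ig_i\Big)^qv^{1-q}\le q\sum_i\int h_i(y)\,\av{(S_i/v)^{1/p}}_{B(y,\rho n^i)}\,dy
\le C\Lambda^{1/p}\|f\|_1 .
$$
The function $\sum_iP_{n^i}h_i$ is an average over $\rho$ of the functions $\sum_ig_i$. By
Minkowski's inequality it obeys the same bound. Adding the contribution of $f_0$, we get
$$
I_2\le C\int g^qv^{1-q}\le n^C\eta^{1/p}\|f\|_1=n^C\delta^{\frac1{2p}}\|f\|_1 .
$$
This also shows that the series defining $g$ and $b$ converge in $L^q$.

\medskip
\noindent{\bf Step 4: estimate of $I_3$.}
The explicit kernels give $P_s(x)\le c_n|x|^{-n}$ and $|\partial_sP_s(x)|\le nc_n|x|^{-n-1}$, and
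$$
|K(x)-RP_t(x)|+\sup_{s>0}|P_s(x)-P_{s+t}(x)|\le k_t(x):=\frac{Cn\,c_n}{|x|^n}\min\Big(1,\frac t{|x|}\Big).
$$
Let $x\in X\setminus D$ and $y\in F\cap Q_j$. There is a point $x'\notin\Omega$ with
$|x-x'|<d(x)\le|x-y|$. Hence $2|x-y|\ge|x'-y|\ge\ell_j/n$.

Let $k_j^*$ be the function equal to $k_{t_j}$ on $\{|x|\ge\ell_j/2n\}$ and equal to its boundary value
inside that ball. It is radially nonincreasing, and $\int k_j^*\le Cn^{3/2}\log n$ because
$t_j\le n^3\ell_j$. Applying (a) to the balls centered at $y\in F$, we get
$\int_Xk_j^*(x-y)\,dx\le\delta\int k_j^*$. Therefore
$$
I_3\le2\sum_j\int f_j(y)\int_Xk_j^*(x-y)\,dx\,dy\le n^C\delta\|f\|_1 .
$$
\end{dem}

\section{Freezing the weights}

Given a closed set $F\ne\emptyset$, let $d=\dist(\cdot,F)$ and $\varrho=d/n^2$. For $w\in A_1$ we define
$$
\widehat w(x)=m_w(x,\varrho(x))\quad\text{if }x\notin F,\qquad
\widehat w(x)=w(x)\quad\text{if }x\in F,
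$$
and we put $\widehat v=\widehat v_1\widehat v_2^{\,1-p}$.

We have $[\widehat w]_{A_1}\le C$. To see this, note that $\widehat w\le w$ a.e., and let
$B=B(x_0,r)$. If $\varrho(x_0)\le2r$, then a.e.\ on $B$
$$
\widehat w\ge m_w(x_0,4r)\ge c\av w_B\ge c\av{\widehat w}_B .
$$
If $\varrho(x_0)>2r$, then $\widehat w$ is comparable to a constant on $B$, by Lemma \ref{doubling}.
That lemma also shows that $\widehat v$ satisfies condition (b) of Lemma \ref{CZ}.

We work under the following hypothesis, which is verified in the next section:
\begin{equation}\label{H}
\|T\|_{L^q(\widetilde v^{\,1-q})}\le C\quad\text{for }\widetilde v=v\text{, and for }
\widetilde v=\widehat v\text{ with any }F .
\end{equation}
By Theorem \ref{transfer}, it implies that for the same weights
\begin{equation}\label{weak}
\|Tf/\widetilde v\|_{L^{1,\infty}(\widetilde v)}\le C\|f\|_1 .
\end{equation}

\begin{prop}\label{key}
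Assume \eqref{H} and let $u\in A_1$. There is $\kappa>1$, depending only on $[u]_{A_1}$, with the
following property. If $\lambda>0$, $A\ge1$, and $f\ge0$ is bounded, compactly supported and
vanishes on $\{u>\lambda\}$, then
$$
v\big(\{u>A\lambda\}\cap\{Tf>v\}\big)\le CA^{-\kappa}\|f\|_1 .
$$
\end{prop}

\begin{dem}
By \eqref{weak} we may assume that $A>[u]_{A_1}$. Let
$$
F=\{y:\ m_u(y,r)\le\lambda\text{ for all }r>0\}.
$$
This set is closed and contains almost every point of $\{u\le\lambda\}$. So $f$ is supported in $F$,
and we may assume $F\ne\emptyset$. Also $u\le[u]_{A_1}\lambda$ a.e.\ on $F$. Hence the function
$h=v\chi_{\{u>A\lambda\}}\chi_{\{Tf>v\}}$, whose integral we must bound, vanishes a.e.\ on $F$.

\medskip
\noindent{\bf Step 1: $Tf$ is stable at scale $\varrho$.}
Let $x\notin F$, $|x'-x|\le2\varrho(x)$ and $y\in F$. Then $|x'-y|/|x-y|$ differs from $1$ by at most
$2/n^2$. So $P_t(x'-y)\le2P_t(x-y)$ for all $t$, and
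$$
|K(x'-y)-K(x-y)|\le\frac{Cn\,c_n\,\varrho(x)}{|x-y|^{n+1}}\le\frac C{\sqrt n}\,P_{d(x)/\sqrt n}(x-y).
$$
It follows that $Tf(x')\le3Tf(x)$.

\medskip
\noindent{\bf Step 2: averaging.}
Since $\Prob(|z|\le2)\ge3/4$, inequality \eqref{jac} gives
$$
\int h\,dx\le2\int_{F^c}\E\big[h(x+\varrho(x)z);\,|z|\le2\big]\,dx .
$$
Fix $x\notin F$ and put $t=3Tf(x)$. Let $U$ and $V$ be the values of $u$ and $v$ at $x+\varrho(x)z$.
By Step 1, the expectation is at most $\E[V\chi_{\{V<t\}}\chi_{\{U>A\lambda\}}]$. Lemma \ref{gauss}
gives, with $\widehat u$ and $\widehat v$ evaluated at $x$,
$$
\Prob(U>A\lambda)\le C\Big(\frac{\widehat u}{A\lambda}\Big)^{1+\epsilon},\qquad
\E V\le C\widehat v,\qquad\E V^{-1/p}\le C\widehat v^{\,-1/p},
$$
where $\epsilon$ depends only on $[u]_{A_1}$. Let $\kappa=1+\epsilon/2$ and $a=(1+\epsilon)/\kappa>1$.
Then
$$
\E[V^{a'}\chi_{\{V<t\}}]\le C\min\big(t^{a'-1}\widehat v,\ t^{a'+1/p}\,\widehat v^{\,-1/p}\big).
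$$
Put $\psi(s)=\min(s^{1/a},s^{1+1/(pa')})$. By H\"older's inequality we obtain
\begin{equation}\label{frozen}
\int h\,dx\le CA^{-\kappa}\int_{F^c}\Big(\frac{\widehat u}\lambda\Big)^{\kappa}
\psi\Big(\frac{Tf}{\widehat v}\Big)\,\widehat v\,dx .
\end{equation}
Since $\int_0^\infty\psi'(s)\,ds/s\le C$, for every $\Phi\ge0$ we have
\begin{equation}\label{psi}
\int\psi(\Phi)\,\widehat v\,dx\le C\|\Phi\|_{L^{1,\infty}(\widehat v)} .
\end{equation}

\medskip
\noindent{\bf Step 3: the exceptional set.}
Let $B=B(x_0,\rho)$ with $d(x_0)\le10\rho$. Then $m_u(x_0,11\rho)\le\lambda$, so
$m_u(x_0,\rho)\le C\lambda$. By Lemma \ref{concentration} there is a constant $C_2$ such that
\begin{equation}\label{small}
|\{x\in B:\ m_u(x,\rho/n^3)>C_2\lambda\}|\le\delta_0|B|,\qquad\delta_0=C\sqrt n\,e^{-\sqrt n/2}.
\end{equation}
Define $X=\{x\notin F:\widehat u(x)>C_2\lambda\}$. We claim that $X$ satisfies condition (a) of Lemma
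\ref{CZ} with $\delta=6\delta_0$.

The points of $X\cap B$ with $d\ge\rho/n$ belong to the set in \eqref{small}. In particular, $X$ has
density at most $\delta_0$ in each ball $B(x,d(x)/10)$. It remains to consider
$X_1=X\cap B\cap\{d<\rho/n\}$. If $B(x,d(x)/10)$ meets $X_1$, then $|x-x_0|<(1+1/n)\rho$. By
\eqref{whitney}, $|X_1|\le\frac32e\,\delta_0|B|$, and the claim follows.

\medskip
\noindent{\bf Step 4: conclusion.}
Outside $X$ we have $\widehat u\le C_2\lambda$. By \eqref{psi} and \eqref{weak}, this part of the
integral in \eqref{frozen} is at most $C\|f\|_1$.

On $X$, Lemma \ref{doubling} gives $\widehat u(x)\le n^Cm_u(x,2d(x))\le n^C\lambda$. By \eqref{psi}
and Lemma \ref{CZ} applied to $\widehat v$, this part is at most
$$
n^C\delta^{\frac1{2p}}\|f\|_1\le n^Ce^{-\frac{\sqrt n}{4p}}\|f\|_1 .
$$
The last factor is bounded uniformly in $n$.
\end{dem}

\begin{prop}\label{conditional}
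Assume \eqref{H} and let $u\in A_1$. Then $\|Tf/v\|_{L^{1,\infty}(uv)}\le C\|f\|_{L^1(u)}$ for every
bounded $f$ with compact support.
\end{prop}

\begin{dem}
We may assume that $f\ge0$, and it is enough to estimate $uv(\{Tf>v\})$. Let
$E_k=\{2^k<u\le2^{k+1}\}$ and $f_k=f\chi_{E_k}$. For each $k$ write
$$
f=f\chi_{\{u>2^k\}}+\sum_{j\ge1}f_{k-j}.
$$
If $Tf>v$ at a point, then either $T(f\chi_{\{u>2^k\}})>v/2$ there, or $Tf_{k-j}>v/(4j^2)$ for some
$j$. We use \eqref{weak} in the first case. In the second we use Proposition \ref{key}, with
$\lambda=2^{k-j+1}$ and $A=2^{j-1}$. This gives
\begin{align*}
uv(\{Tf>v\})&\le\sum_k2^{k+1}v(E_k\cap\{Tf>v\})\\
&\le C\sum_k2^k\int_{\{u>2^k\}}f+C\sum_{j\ge1}j^22^{-j(\kappa-1)}\sum_k2^{k-j}\|f_{k-j}\|_1\\
&\le C\int fu .
\end{align*}
\end{dem}

\section{The $A_1$ case and the $A_p$ case}

We apply Proposition \ref{conditional} twice.

\medskip
\begin{prueba}{Theorem \ref{main} for $p=1$}
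Here $q=2$, and the weights $\widetilde v$ in \eqref{H} satisfy $[\widetilde v]_{A_1}\le C$. By
Proposition \ref{L2}, $R$ is bounded on $L^2(\widetilde v^{-1})$. The operator
$h\mapsto P^*(h\widetilde v)/\widetilde v$ is bounded on $L^\infty$ with norm at most
$[\widetilde v]_{A_1}$. By Theorem \ref{transfer}, it is of weak type $(1,1)$ with respect to
$\widetilde v\,dx$. By Marcinkiewicz's theorem, $P^*$ is bounded on $L^2(\widetilde v^{-1})$. Thus
\eqref{H} holds, and Proposition \ref{conditional} applies.
\end{prueba}

\begin{prueba}{Corollary \ref{strong}}
By the case just proved, the operators $h\mapsto|R(hv)|/v$ and $h\mapsto P^*(hv)/v$ are of weak type
$(1,1)$ with respect to $uv\,dx$. The first is bounded on $L^2(uv)$ by Proposition \ref{L2}, and the
second is bounded on $L^\infty$. None of these norms depends on $n$. By Marcinkiewicz's theorem,
both are bounded on $L^q(uv)$ for $1<q\le2$, which is the assertion.
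\end{prueba}

\begin{prueba}{Theorem \ref{main} for $p>1$}
With $q=1+1/p$ we have $v^{1-q}=v_2^{1-1/p}v_1^{1-q}$. By Jensen's inequality,
$[v_2^{1-1/p}]_{A_1}\le[v_2]_{A_1}$. The same holds for $\widehat v$, whose factors have $A_1$
constants at most $C$. So Corollary \ref{strong} gives \eqref{H}, and Proposition \ref{conditional}
finishes the proof.
\end{prueba}

\section{A counterexample}\label{sec:counter}

\begin{prueba}{Theorem \ref{counter}}
In this proof all constants are absolute. Define
$$
u(x)=\begin{cases}1+(1-|x|+1/n)^{-3/4}&\text{if }|x|<1,\\
1+n^{3/4}|x|^{1-n}&\text{if }|x|\ge1 .\end{cases}
$$
We first check that $P_tu\le Cu$.

The function $|x|^{1-n}$ is a multiple of $\int_0^\infty P_s(x)\,ds$, so it decreases under $P_t$.
Since $u\le1+n^{3/4}|x|^{1-n}$ everywhere, we get $P_tu(x)\le u(x)$ for $|x|\ge1$. If
$1-1/n\le|x|<1$, then $u(x)\ge c\sup u$, and there is nothing to prove.

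Now let $a=1-|x|>1/n$. The kernel $P_t$ is the density of $\tau Z$, where $\tau=t/|Z_0|$, and
$Z_0\in\R$ and $Z\in\R^n$ are independent standard Gaussians. The density of $\log\tau$ is at most
$1$. For fixed $Z$, the function $\varphi(\tau)=|x+\tau Z|$ is convex, so
$\tau\varphi'(\tau)\ge\varphi(\tau)-|x|$. Hence the density of $|x+\tau Z|$ at a point $\rho>|x|$ is at
most $1/(\rho-|x|)$. Separating the radii below and above $1-a/2$, we obtain
$$
P_tu(x)\le1+Ca^{-3/4}+\frac2a\Big(\int_{1-a/2}^1(1-\rho)^{-3/4}d\rho
+n^{3/4}\int_1^\infty\rho^{1-n}d\rho\Big)\le Cu(x).
$$

Finally, let $f_k$ be an approximate identity at the origin. Then $\|f_k\|_{L^1(u)}\to u(0)\le2$, and
$Rf_k\to K$ away from the origin. The set $\{|K|>c_n\}$ is the unit ball $B$. A fixed proportion of
$B$ lies in the shell $1-1/n<|x|<1$, where $u\ge cn^{3/4}$. By Fatou's lemma,
$$
2\|R\|_{L^1(u)\to L^{1,\infty}(u)}\ge c_n\,u(B)\ge c\,n^{3/4}\,\frac{c_n|S^{n-1}|}n\ge c\,n^{1/4}.
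$$
\end{prueba}

\end{document}
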